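\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\A}{\mathfrak A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\MA}{\operatorname{MA}}

\begin{document}

\title{On tautness, hyperconvexity and the Carath\'eodory metric for Model domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Let $\A=\{(z,w)\in\C^2: v>F(z,u)\}$, $w=u+iv$, be pseudoconvex, with $F$ continuous. Shcherbina proved that $\A$ is Kobayashi hyperbolic and has a Bergman metric unless its boundary is foliated by translates of one entire graph. We show that, with the same exception, $\A$ is taut, its Bergman space is dense among all holomorphic functions, and holomorphic curves in $\A$ extend across polar sets. We also show that such a domain need not be hyperconvex or Kobayashi complete, and that all its bounded holomorphic functions may be constant. The last fact answers a question of Shcherbina.

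\tableofcontents

\section{Introduction}

This paper is concerned with {\it Model domains} in $\C^2$, that is, with domains
\[ \A=\{(z,w)\in\C^2: v>F(z,u)\}, \]
where $w=u+iv$ and $F$ is a continuous function on $\C_z\times\R_u$. We call $\A$ {\it flat} if $\partial\A$ is the union of the graphs $w=\mathcal H(z)+t+i\Theta(t)$, $t\in\R$, for one entire function $\mathcal H$ and a continuous real function $\Theta$. Shcherbina \cite{S2} proved that for pseudoconvex $\A$ the following are equivalent:
\begin{enumerate}
\item[(1)] $\A$ is Kobayashi hyperbolic.
\item[(2)] $\A$ is Brody hyperbolic.
\item[(3)] $\A$ has a Bergman metric.
\item[(4)] $\A$ has a bounded smooth strictly plurisubharmonic function.
\item[(5)] $\A$ is not flat.
\end{enumerate}
He asked whether they also imply the existence of the Carath\'eodory metric \cite[Remark 4]{S2}.

Conditions (1)--(4) say little about the behaviour of $\A$ at infinity. For special Model domains, such as those of Kohn--Nirenberg and Forn\ae ss, the invariant metrics are known to be complete \cite{AGK}. Bounded pseudoconvex domains with continuous boundary are taut \cite{KR} and even hyperconvex, by a recent theorem of Wang and Yang \cite{WY} (see also \cite{Ha}). Our aim is to decide which of these stronger properties hold for all Model domains satisfying (1)--(5).

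\begin{main}
{\rm I.} For a pseudoconvex Model domain $\A\subset\C^2$, each of the following conditions is equivalent to {\rm(1)--(5)}:
\begin{enumerate}
\item[\rm(6)] $\A$ is taut.
\item[\rm(7)] For every compact $K\subset\A$ there is a bounded continuous plurisubharmonic function on $\A$ which equals $-1$ on $K$ and $0$ outside a bounded set.
\item[\rm(8)] $\A$ has a bounded, positive, smooth, strictly plurisubharmonic function which tends to $0$ at infinity.
\item[\rm(9)] Every holomorphic function on $\A$ is a locally uniform limit of square integrable holomorphic functions.
\item[\rm(10)] For every closed polar subset $E$ of the unit disk $\Delta$, every holomorphic map $\Delta\setminus E\to\A$ extends to a holomorphic map $\Delta\to\A$.
\end{enumerate}
{\rm II.} Carath\'eodory hyperbolicity, Kobayashi completeness and hyperconvexity cannot be added to this list. More precisely, there are Model domains $\A_1,\A_2\subset\C^2$ satisfying {\rm(1)--(10)} such that:
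\begin{enumerate}
\item[\rm(a)] $\A_1=\{v>\psi(z)\}$ has real-analytic strictly pseudoconvex boundary, has no nonconstant bounded holomorphic function, and is not Kobayashi complete.
\item[\rm(b)] $\A_2$ has smooth strictly pseudoconvex boundary and is not hyperconvex.
\end{enumerate}
\end{main}

The main points are (6), (7) and (b). Condition (8) can also be extracted from the proof of \cite[Proposition 1]{S2}. It provides a strong antipeak function in the sense of Gaussier and Shcherbina \cite{GS}, who also showed that (1) does not imply (4) in $\C^3$. A Kobayashi hyperbolic, strictly pseudoconvex domain in $\C^2$ without nonconstant bounded holomorphic functions was found by Shcherbina and Zhang \cite{SZ}. Its core is nonempty, so by \cite{S2} it is not a Model domain.

Part I rests on the Levi flat graphs of \cite{S1,S2}. From them we obtain a polynomial which separates a given compact set from the part of $\overline\A$ lying on the boundary of a large convex domain. Tautness needs a further argument, in which disks are thickened to bidisks and square integrable forms are pulled back. The domain $\A_1$ is explicit, and $\A_2$ is built by induction. One natural question is not settled here: we do not know whether (1)--(10) imply Bergman completeness.

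\section{Preliminaries}

We write psh for plurisubharmonic, $A^2(\A)$ for the space of square integrable holomorphic functions, $\widehat X$ for the polynomial hull of $X$, and $\MA(\varphi)$ for the determinant of the complex Hessian of $\varphi$. The disk of radius $r$ about $a$ is $\Delta_r(a)$, and $\Delta_r=\Delta_r(0)$. For $p=(z,w)$ and $c\in\C$ we put $p+c=(z,w+c)$ and $\pi(p)=(z,u)$. The ball of radius $n$ about the origin in $\C_z\times\R_u$ is $B_n$.

\begin{definition}
A domain is {\it taut} if every sequence of holomorphic maps from $\Delta$ into it has a subsequence which either is compactly divergent or converges locally uniformly to a map into the domain. It is {\it hyperconvex} if it has a negative psh function $\rho$ such that $\{\rho<c\}$ is relatively compact in it for all $c<0$.
\end{definition}

We use the following known results.

\begin{theorem}[{\cite[Main Theorem]{S1}}]\label{T1}
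Let $B\subset\C_z\times\R_u$ be a ball and $\varphi$ a continuous real function on $\partial B$. The polynomial hull of the graph of $\varphi$ is the graph of a continuous extension $\Phi$ of $\varphi$ to $\overline B$. The graph of $\Phi$ over $B$ is a disjoint union of complex disks, called leaves. Each leaf is closed in $B\times\R_v$ and is the graph $w=h(z)$ of a holomorphic function on a simply connected domain.
\end{theorem}

\begin{theorem}[{\cite[Lemma 7 and Proposition 2]{S2}}]\label{T2}
Let $\A$ be a pseudoconvex Model domain which is not flat, and let $\Phi_n$ be the extension of $F|_{\partial B_n}$ given by Theorem \ref{T1}. Then $\Phi_n$ increases to $+\infty$ at every point of $\C_z\times\R_u$.
\end{theorem}

\begin{theorem}[Rossi, Rosay; see {\cite[Theorem 1.1]{NRS}}]\label{T3}
Let $X\subset\C^2$ be compact and $V$ a bounded open set disjoint from $X$. If $\varphi$ is psh near $\widehat X\cap\overline V$, then $\varphi\le\max_{\widehat X\cap\partial V}\varphi$ on $\widehat X\cap V$.
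\end{theorem}

\begin{theorem}[{\cite[Lemma 4.4.1]{Ho}}]\label{T4}
Let $\varrho$ be smooth on a pseudoconvex domain, with Levi form bounded below by a positive continuous function $c$. For every $\bar\partial$-closed $(0,1)$-form $f$ with $\int|f|^2e^{-\varrho}/c<\infty$ there is a solution of $\bar\partial s=f$ with $\int|s|^2e^{-\varrho}\le2\int|f|^2e^{-\varrho}/c$.
\end{theorem}

\begin{theorem}[\cite{CKNS}, \cite{BT}]\label{T5}
Let $\Omega\Subset\C^2$ be strictly pseudoconvex with smooth boundary, and let $f>0$ be smooth on $\overline\Omega$. There is a psh function $\varphi\in C^\infty(\overline\Omega)$ with $\MA(\varphi)=f$ and $\varphi|_{\partial\Omega}=0$. If $\psi$ is smooth and psh and $G=\{\varphi<\psi\}\Subset\Omega$, then $\int_G\MA(\psi)\le\int_G\MA(\varphi)$.
\end{theorem}

The two lemmas below are variants of \cite[Lemma 9]{S2} and \cite[Lemma 3.5]{S1}.

\begin{lemma}\label{L1}
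If $\A$ is a pseudoconvex Model domain and $X\subset\A$ is compact, then $\widehat X\subset\A$. In particular, by the Oka--Weil theorem, polynomials are dense among the holomorphic functions on $\A$.
\end{lemma}

\begin{proof}
Suppose that $t^*=\max_{\widehat X}(F-v)\ge0$, and let $\tau$ be a continuous psh exhaustion of $\A$. For $t>t^*$ the function $\tau(\cdot+it)$ is psh near $\widehat X$. By Theorem \ref{T3} its maximum on $\widehat X$ is attained on $X$, so it stays bounded as $t\searrow t^*$. This is impossible, because $\widehat X+it^*$ meets $\partial\A$.
\end{proof}

\begin{lemma}\label{L2}
In Theorem \ref{T1}, let $x_k\to x$ be points of the graph of $\Phi$ over $B$. Let the leaves through $x_k$ and $x$ be the graphs of $h_k:\Omega_k\to\C$ and $h:\Omega\to\C$. Then each compact subset of $\Omega$ lies in $\Omega_k$ for large $k$, and $h_k\to h$ uniformly on it.
\end{lemma}

\begin{proof}
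Write $x=(z_0,w_0)$, $x_k=(z_k,w_k)$, and choose $r$ such that $\{|z-z_0|\le2r,\ |u-u_0|\le2r\}\subset B$. Let $\chi(w)$ be the real part of $\cos\frac{\pi(w-u_0)}{2r}$ for $|u-u_0|<r$, and $0$ otherwise. This function is nonnegative and subharmonic, and $\chi(w_k)\ge1/2$ for large $k$. Since leaves are closed, $\chi\circ h_k$ extends by zero to a subharmonic function on $\Delta_r(z_k)$. It is bounded by a constant $M$ depending only on $r$ and $\max|\Phi|$. As $\C\setminus\Omega_k$ is connected and unbounded, Beurling's estimate of harmonic measure gives
\[ 1/2\le 2M\sqrt{\operatorname{dist}(z_k,\partial\Omega_k)/r}. \]
Thus $h$ and all $h_k$ with large $k$ are defined on a disk about $z_0$, whose radius is locally uniform in $x$. On this disk $h_k-h$ has no zeros or vanishes identically, and its value at $z_k$ tends to $0$. By the theorems of Montel and Hurwitz, $h_k\to h$ there. The lemma follows by applying this along finite chains of disks in $\Omega$.
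\end{proof}

\section{Construction of a separating polynomial}

In this section and the next, $\A$ is a pseudoconvex Model domain which is not flat.

\begin{proposition}\label{P1}
For every compact $K\subset\C^2$ there are a bounded convex domain $W\supset K$ and a polynomial $P$ such that
\[ |P-1|<1/20\ \text{ on }K,\qquad |P|<1/20\ \text{ on }\overline\A\cap\partial W. \]
\end{proposition}

\begin{proof}
By Theorem \ref{T2} and Dini's theorem, we can choose $n$ such that $\pi(K)\subset B_n$ and $v<\Phi_n-2$ on $K$. Let $W=B_n\times(-M,M)$, where $M$ exceeds $|v|$ on $K$ and exceeds $|F|$ and $|\Phi_n|$ on $\overline B_n$. Then $v\ge\Phi_n$ on $Y=\overline\A\cap\partial W$.

Let $\Sigma$ be the image of the graph of $\Phi_n-1$ over $B_n$ under a dilation of $\C^2$ by a factor $\lambda>1$. It is a graph over $B'=\lambda B_n$ of the kind described in Theorem \ref{T1}. If $\lambda$ is close to $1$, then $K$ lies strictly below $\Sigma$ and $Y$ strictly above it. Put $Z=\widehat{K\cup Y}\subset\overline W$. It is enough to prove that the compact set $E=Z\cap\Sigma$ is empty. For then the function equal to $1$ below $\Sigma$ and $0$ above it is holomorphic near $Z$, and the Oka--Weil theorem gives $P$. We argue in the spirit of Oka's continuity principle for hulls.

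\medskip\noindent
{\it Claim. If $x\in E$, then every leaf passing close enough to $x$ meets $E$.}

\medskip
Otherwise there are leaves $w=h_k(z)$ which miss $Z$ and pass through points $x_k\to x$. The leaf $w=h(z)$, $z\in\Omega$, through $x$ meets $Z$ in a compact set. Let $\Omega'\Subset\Omega$ be an open set containing the projection of this set. For small $\varepsilon>0$ the set $V=\{z\in\Omega',\ |w-h(z)|<\varepsilon\}$ misses $K\cup Y$, and $|w-h(z)|=\varepsilon$ on $Z\cap\partial V$. By Lemma \ref{L2}, the functions $-\log|w-h_k(z)|$ are pluriharmonic near $Z\cap\overline V$ for large $k$. They are uniformly bounded on $Z\cap\partial V$ and tend to $+\infty$ at $x$. This contradicts Theorem \ref{T3} and proves the Claim.

\medskip
For a leaf $D$, the set $\pi(D)$ is a closed connected surface in the ball $B'$, and it meets each line parallel to the $u$-axis at most once. It divides $B'$ into two components. Let $B^-(D)$ be the one adjacent to it on the side of smaller $u$. Suppose that $y\in\pi(D)$ and $y'\in\pi(D')$ lie on one such line, with $y'$ to the right of $y$. Then $y'$, and hence all of $\pi(D')$, lies outside the connected set $B^-(D)\cup\pi(D)$. This set contains the point $y\in B^-(D')$. Therefore $B^-(D)\subsetneq B^-(D')$.

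Assume that $E\neq\emptyset$. For $x\in E$ let $D_x$ be the leaf over a point slightly to the right of $\pi(x)$. By the Claim we may suppose that $D_x$ meets $E$. By Lemma \ref{L2} and the previous paragraph, $x$ has a neighbourhood such that $B^-(D)\subsetneq B^-(D_x)$ for every leaf $D$ meeting it. Cover $E$ by finitely many such neighbourhoods, of points $x_1,\dots,x_m$, and choose $i$ for which $B^-(D_{x_i})$ is maximal under inclusion. Since $D_{x_i}$ meets $E$, we have $B^-(D_{x_i})\subsetneq B^-(D_{x_j})$ for some $j$. This is a contradiction.
\end{proof}

\begin{proposition}\label{P2}
The domain $\A$ satisfies conditions {\rm(7)--(10)}.
\end{proposition}

\begin{proof}
Given $K$, let $W$ and $P$ be as in Proposition \ref{P1}.

(7) Put $q(t)=|t(t-1)|$. The set $\{q<1/4\}\subset\C$ has two components, containing $0$ and $1$ respectively. Define $g=\max(16q-2,-1)$ on the second one and $g=\max(16q-2,0)$ elsewhere. Then $g$ is continuous and subharmonic, $g=-1$ on $\Delta_{1/20}(1)$, and $g=0$ on $\Delta_{1/20}$. Hence $g\circ P$ vanishes near $\overline\A\cap\partial W$. Its extension by zero from $\A\cap W$ to $\A$ is the required function.

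(8) Let $\eta$ be smooth and convex, with $\eta=0$ on $(-\infty,1/2]$ and $\eta'>0$ on $(1/2,\infty)$. Choose $\varepsilon>0$ such that $\varepsilon|p|^2<1/4$ on $W$. The function $\eta(|P|^2+\varepsilon|p|^2)$ extends by zero from $\A\cap W$ to a smooth psh function on $\A$ with bounded derivatives of all orders. On $K\cap\A$ it is positive and its Levi form has a positive lower bound. Let $K$ run through the closed balls of radius $1,2,\dots$ and add up these functions with small positive coefficients. The sum $\varrho$ satisfies (8). Moreover, its Levi form has a positive lower bound on each bounded subset of $\A$.

(9) By Lemma \ref{L1} it suffices to approximate a polynomial $Q$ in $L^2(K)$, for an arbitrary compact $K\subset\A$. By Runge's theorem there are polynomials $q_m$ of one variable tending uniformly to $1$ on $\Delta_{1/20}(1)$ and to $0$ on $\Delta_{1/20}$. Let $\chi\in C_0^\infty(W)$ equal $1$ near the set $\overline\A\cap\overline W\cap\{|P|\ge1/20\}$, which is compact in $W$ and contains $K$. Put $f_m=\chi\,Q\,q_m(P)$. On $\A$ the forms $\bar\partial f_m$ are supported in $W$ and tend to $0$ uniformly. Theorem \ref{T4}, with the bounded weight $\varrho$, gives solutions of $\bar\partial s_m=\bar\partial f_m$ tending to $0$ in $L^2(\A)$. Then $f_m-s_m\in A^2(\A)$ and $f_m-s_m\to Q$ in $L^2(K)$.

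(10) Let $f:\Delta\setminus E\to\A$ be holomorphic. Each point of $E$ is the centre of a disk $D\Subset\Delta$ with $\partial D\cap E=\emptyset$. Let $U$ be the function from (7) for $K=f(\partial D)$. The bounded subharmonic function $U\circ f$ extends across $E$, so $U\circ f\le-1$ on $D\setminus E$. Hence $f$ is bounded there and extends holomorphically to $D$. By Lemma \ref{L1}, $f(D)\subset\widehat K\subset\A$.
\end{proof}

\section{Sequences of holomorphic disks}

Since $\A$ is Kobayashi hyperbolic, it has the following property.
\begin{enumerate}
\item[(H)] For every compact $K\subset\A$ there are $r_0>0$ and a compact $K'\subset\A$ such that $f(\Delta_{r_0})\subset K'$ for all holomorphic $f:\Delta\to\A$ with $f(0)\in K$.
\end{enumerate}
We first thicken disks in the $w$-direction. Perturbations of the kind used here appear in \cite{WY,Ha}; compare also \cite{KR}.

\begin{lemma}\label{L3}
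For every compact $K\subset\A$ and $r<1$ there is $\delta>0$ such that $f(\zeta)+c\in\A$ whenever $f:\Delta\to\A$ is holomorphic, $f(0)\in K$, $|\zeta|\le r$ and $|c|\le\delta$.
\end{lemma}

\begin{proof}
The M\"obius map $\gamma(\xi)=\zeta(1-\xi)/(1-|\zeta|^2\xi)$ sends $\overline\Delta$ into $\Delta$ and $0$ to $\zeta$. It sends into $\Delta_{r_0}$ an arc $I\subset\partial\Delta$ about $1$ which depends only on $r$ and $r_0$. Fix a function $h$, holomorphic on $\Delta$ and continuous on $\overline\Delta$, which is real on $\partial\Delta\setminus I$ and has $h(0)=i$. Write $c=i(\alpha+i\beta)^2$ with real $\alpha,\beta$, and put $k=i(\alpha+\beta h)^2$. Then $k(0)=c$, $|k|\le C|c|$ with $C$ depending only on $h$, and $k$ takes values in $i[0,\infty)$ on $\partial\Delta\setminus I$. Since $f(\gamma(I))\subset K'$, the boundary of the disk $f\circ\gamma+k$ lies in $\A$ if $|c|$ is small in terms of $K'$ and $C$. By Lemma \ref{L1}, so does its centre $f(\zeta)+c$.
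\end{proof}

The next lemma uses the Ahlfors--Schwarz argument for volume forms. It plays the role which the corresponding estimate for manifolds of general type plays in \cite{KO}.

\begin{lemma}\label{L4}
Let $G\subset\C^2$ be a domain and $T_n:G\to\A$ holomorphic maps which converge near a point $x_0$ to a locally biholomorphic map $T$ into $\A$. Then for every $g\in A^2(\A)$ the sequence $\alpha_n=(g\circ T_n)\det T_n'$ is locally bounded on $G$.
\end{lemma}

\begin{proof}
After replacing $G$ by a relatively compact subdomain, we have $T_n(G)\subset\Omega_n$, where $\Omega_n\Subset\A$ are strictly pseudoconvex domains with smooth boundary. Let $\varphi_n\le0$ be the solution on $\Omega_n$ given by Theorem \ref{T5} for $f=|g|^2+1/\operatorname{vol}(\Omega_n)$. Let $\varrho$ be smooth and strictly psh on $\A$, with $-1\le\varrho<0$. For $t>0$, Theorem \ref{T5} gives
\[ t^2\int_{\{\varphi_n<t\varrho\}}\MA(\varrho)\le\|g\|_{L^2}^2+1 . \]
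For large $n$, a fixed ball about $T(x_0)$ lies in the image under $T_n$ of a fixed compact neighbourhood of $x_0$. If $t$ is large enough, the inequality shows that $\varphi_n\ge-t$ somewhere in this ball. Hence the nonpositive psh functions $\varphi_n\circ T_n$ are bounded in $L^1_{\rm loc}(G)$.

Put $\psi_n=\varphi_n\circ T_n+\log|\alpha_n|^2$. Where $\alpha_n\ne0$, this function is smooth and psh, and $\MA(\psi_n)\ge|\alpha_n|^2\ge e^{\psi_n}$. On a ball $\{|x-a|<r\}\Subset G$ the function
\[ \psi=\log\frac{9r^2}{(r^2-|x-a|^2)^3} \]
satisfies $\MA(\psi)=e^\psi$ and tends to $+\infty$ at the boundary. If $\alpha_n\not\equiv0$, then $\psi_n-\psi$ has an interior maximum, at which $e^{\psi_n}\le\MA(\psi_n)\le\MA(\psi)=e^\psi$. Thus $\log|\alpha_n|^2\le\psi-\varphi_n\circ T_n$ on the ball. The sub-mean value inequality completes the proof.
\end{proof}

\begin{proposition}\label{P3}
The domain $\A$ is taut.
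\end{proposition}

\begin{proof}
Let $f_n:\Delta\to\A$ be a sequence which is not compactly divergent. Passing to a subsequence and composing with a convergent sequence of automorphisms of $\Delta$, we may assume that $f_n(0)$ converges in $\A$. By (H) we may also assume that $f_n$ converges near $0$. Let $V\subset\Delta$ be the largest connected open set containing $0$ on which $f_n$ converges locally uniformly, and let $f=(f^1,f^2)$ be the limit. By Lemma \ref{L3}, $f(V)\subset\A$. It is enough to show that $E=\partial V\cap\Delta$ is discrete. Then $V=\Delta\setminus E$, and the maximum principle gives $V=\Delta$.

\medskip\noindent
{\it Case 1: $f^1$ is constant.} We claim that $f^2(\zeta)\to\infty$ as $\zeta\in V$ tends to a point $\zeta^*\in E$. Otherwise $f(\zeta_k)$ is bounded for some $\zeta_k\to\zeta^*$, and by Lemma \ref{L3} these points lie in a compact subset of $\A$. By (H) there is $r>0$ such that, for each large $k$, the sequence $f_n$ is bounded on $\Delta_r(\zeta_k)$. By Vitali's theorem it converges there, so $\zeta^*\in V$, a contradiction. Now $f^2$ omits some value $a$, since it takes values in one fibre of $\A$. By Rad\'o's theorem, $1/(f^2-a)$ extends by zero to a holomorphic function on $\Delta$. Hence $E$ is discrete.

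\medskip\noindent
{\it Case 2: $f^1$ is not constant.} Choose $\zeta_0\in V$ with $(f^1)'(\zeta_0)\ne0$. Fix $r$ with $|\zeta_0|<r<1$ and take $\delta$ from Lemma \ref{L3}. The maps $T_n(\zeta,c)=f_n(\zeta)+c$ send $G=\Delta_r\times\Delta_\delta$ into $\A$. On $G_0=G\cap(V\times\C)$ they converge to a map into $\A$ which is locally biholomorphic at $(\zeta_0,0)$. By (9) there are $g_0,g_1,g_2\in A^2(\A)$ such that the meromorphic map $\Lambda=(g_1/g_0,g_2/g_0)$ is biholomorphic near $f(\zeta_0)$, with $g_0(f(\zeta_0))\neq0$.

By Lemma \ref{L4} and Vitali's theorem, $(g_j\circ T_n)\det T_n'$ converges on all of $G$ to a holomorphic function $\beta_j$. The map $\Lambda_\infty=(\beta_1/\beta_0,\beta_2/\beta_0)$ is locally biholomorphic outside a proper analytic set $N\supset\{\beta_0=0\}$. We show that $\{\zeta^*\}\times\Delta_\delta\subset N$ for every $\zeta^*\in E\cap\Delta_r$. This implies that $E\cap\Delta_r$ is discrete, and $r$ can be taken arbitrarily close to $1$.

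Suppose that $x^*=(\zeta^*,c^*)\in G\setminus N$. Near $x^*$ the maps $\Lambda_n=\Lambda\circ T_n$ are holomorphic for large $n$ and converge to $\Lambda_\infty$. So their local inverses are defined on a fixed ball $\mathcal B$ about $\Lambda_\infty(x^*)$ and converge there. The maps
\[ \sigma_n=T_n\circ\Lambda_n^{-1}:\mathcal B\to\A \]
satisfy $\Lambda\circ\sigma_n=\mathrm{id}$. Since $\zeta^*\in\partial V$, there is $y\in\mathcal B$ with $\Lambda_\infty^{-1}(y)\in G_0\setminus N$. Near $y$ the maps $\sigma_n$ converge to a map $\sigma$ into $\A$, with $g_0(\sigma(y))\ne0$ and $\Lambda\circ\sigma=\mathrm{id}$. Thus $\Lambda$ is injective near $\sigma(y)$, and $\sigma_n=\sigma$ near $y$ for all large $n$. By the identity theorem, $\sigma_n$ is then independent of $n$ on all of $\mathcal B$. Consequently $T_n=\sigma_n\circ\Lambda_n$ converges near $x^*$, and $f_n$ converges near $\zeta^*$. This contradicts the maximality of $V$.
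\end{proof}

\section{Construction of the domain $\A_1$}

We use a subharmonic function with deep, narrow wells, a device going back to Sibony \cite{Si}. Chains of large disks were used to disprove completeness in \cite{JP}. Put $d_j=e^{j^2}$, $\varepsilon_j=\exp(-2^jd_j)$ and
\[ \psi(z)=\sum_{j\ge1}2^{-j-1}\log\bigl(|1-z/j|^2+\varepsilon_j^2\bigr). \]
On any disk, all but finitely many terms extend holomorphically in $(z,\bar z)$ with bounds $C2^{-j}$. Hence $\psi$ is real-analytic and strictly subharmonic. Moreover,
\[ \psi(z)\le\log(2+|z|),\qquad \psi(j)\le-d_j+\log(2+j). \]

\begin{proposition}\label{P4}
All bounded holomorphic functions on $\A_1=\{v>\psi(z)\}$ are constant, and $\A_1$ is not Kobayashi complete.
\end{proposition}

\begin{proof}
Let $f$ be holomorphic on $\A_1$ with $|f|\le1$. Fix $N\in\mathbb N$ and $w$ with $v>1+\log(2+10N)$, and put $g=\partial_wf(\cdot,w)$. By the Cauchy estimates in $w$, we have $|g|\le1$ on $\overline\Delta_{10N}$ and $|g(j)|\le1/d_j\le e^{-N^2}$ for $j=N+1,\dots,2N$. Lagrange interpolation at these $N$ points, with Hermite's remainder on the circle of radius $10N$, gives
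\[ |g(z)|\le N(3N)^Ne^{-N^2}+\tfrac{10}9\bigl(\tfrac38\bigr)^N\le C2^{-N}\qquad(|z|\le1). \]
Taking the largest admissible $N$, we get $|\partial_wf(z,w)|\le C\exp(-ce^v)$ with $c>0$, for $|z|\le1$ and large $v$. By the three lines theorem, $\log\sup_u|\partial_wf(z,u+iv)|$ is convex in large $v$ unless $\partial_wf(z,\cdot)\equiv0$. A convex function cannot decrease so fast. Hence $\partial_wf\equiv0$, and $f$ is a bounded entire function of $z$, so it is constant.

For large $j$, join $(j,0)$ to $(j+1,0)$ through the points $(j,ij)$ and $(j+1,ij)$. The domain contains the disks $\{j\}\times\Delta_{d_j/2}$, $\{j+1\}\times\Delta_{d_j/2}$ and $\Delta_{e^j-2}\times\{ij\}$. So the Kobayashi distance from $(j,0)$ to $(j+1,0)$ is $O(j/d_j+e^{-j})$. Thus the points $(j,0)$ form a Cauchy sequence without a limit.
\end{proof}

\section{Construction of the domain $\A_2$}

We construct $\A_2$ as a limit of domains each of which contains a line $\{z=a_j\}$, with $a_j\to\infty$. The following lemma lets us pass from one line to the next.

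\begin{lemma}\label{L5}
Let $a\ne b$ be nonzero complex numbers, $k,l$ coprime positive integers, $Q(z)=(1-z/a)^k(1-z/b)^l$ and $C>0$. Then every bounded psh function $\rho$ on
\[ \mathcal T=\{\log|Q(z)|-v+C\log(2+|w|)<0\} \]
takes one and the same value on the lines $\{z=a\}$ and $\{z=b\}$.
\end{lemma}

\begin{proof}
We may assume that $0\le\rho\le1$. By Liouville's theorem, $\rho$ has constant values $\alpha$ and $\beta$ on the two lines. By symmetry it suffices to prove that $\beta\le\alpha$.

The smooth curve $Y=\{Q(z)=e^{-iw}\}$ is a covering of $\C_z\setminus\{a,b\}$. It is connected, since loops around $a$ and $b$ change $w$ by $-2\pi k$ and $-2\pi l$. Its projection to $\C_w$ is proper, of degree $k+l$. For large $L$ and $0\le s\le2\pi l$, put $R=e^{L/(2C)}$ and $\rho_{L,s}(p)=\rho(p+s+iL)$. Since $\log|Q|=v$ on $Y$, this function is defined and subharmonic on $Y\cap\{|w|<2R\}$. Let $\eta$ equal $1$ for $|w|\le\sqrt R$, equal $0$ for $|w|\ge R$, and be affine in $\log|w|$ in between. Caccioppoli's inequality gives
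\begin{equation}\label{energy}\tag{$*$}
\int_{Y\cap\{|w|<\sqrt R\}}|\nabla\rho_{L,s}|^2\le4\int_Y|\nabla\eta|^2=\frac{8\pi(k+l)}{\log\sqrt R}=O(1/L).
\end{equation}
Here and below all estimates are uniform in $s$.

Choose local coordinates $z=z_a(\xi)$ near $a$ and $z=z_b(\xi)$ near $b$ in which $Q=\xi^k$ and $Q=\xi^l$, respectively. For some $M>0$, the maps
\[ w\mapsto(z_a(e^{-iw/k}),w),\qquad w\mapsto(z_b(e^{-iw/l}),w) \]
embed the half-plane $\Pi=\{v<-M\}$ in $Y$. Let $m_a(w_0)$ and $m_b(w_0)$ be the means of $\rho_{L,s}$ over $\Delta_1(w_0)$ in these two copies of $\Pi$. Put $w_1=-i(M+2)$ and $w_2=-s-iL$.

By \eqref{energy} and the Poincar\'e inequality on a fixed relatively compact subdomain of $Y$, we have $m_a(w_1)-m_b(w_1)=O(L^{-1/2})$. For large $L$, the disks $\Delta_1(w_1)$ and $\Delta_1(w_2)$ lie in $\Delta_L(-i(M+L))\subset\Pi\cap\{|w|<\sqrt R\}$. Each of them is joined to this large disk by an increasing chain of $O(\log L)$ disks whose radii at most double at each step. By \eqref{energy} and the scale invariant Poincar\'e inequality, the means over consecutive disks differ by $O(L^{-1/2})$, in either copy of $\Pi$. Therefore
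\[ m_b(w_2)\le m_a(w_2)+O(L^{-1/2}\log L). \]
Now $m_b(w_2)$ is the mean over $|w|<1$ of $\rho(z_b(e^{(-L+is-iw)/l}),w)$. By the sub-mean value inequality in $\xi$, its average over $s\in[0,2\pi l]$ is at least $\beta$. The analogous formula for $m_a(w_2)$ and upper semicontinuity give $m_a(w_2)\le\alpha+o(1)$ as $L\to\infty$. Hence $\beta\le\alpha$.
\end{proof}

\begin{definition}
A function $\Psi=\varphi+k\log|1-z/a|$, where $k\in\mathbb N$ and $a\ne0$, is {\it admissible with pole $a$} if $\varphi$ is smooth and strictly psh on $\C^2$, $\sup|\nabla_w\varphi|<1/2$, and $\varphi\le C\log(2+|z|+|w|)$ for some $C>0$. For any upper semicontinuous $\Psi$ we put $\Omega(\Psi)=\{\Psi<v\}$.
\end{definition}

Take the admissible function $\Psi_1=\frac14\log(1+|z|^2+|w|^2)+\log|1-z|$, and fix an open ball $K\Subset\Omega(\Psi_1)$ centred at $(1,0)$. For an open set $G\supset K$ consider the relative extremal function
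\[ \omega(p,G)=\sup\{\rho(p):\rho\text{ psh on }G,\ \rho\le0,\ \rho\le-1\text{ on }K\}. \]
Since $K$ is open, it is psh, with values in $[-1,0]$. It decreases as $G$ grows. If $G_n$ increases to $G$, then $\omega(\cdot,G_n)$ decreases to $\omega(\cdot,G)$, because the limit is a competitor for $G$.

\begin{lemma}\label{L6}
Let $\Psi$ be admissible with pole $a$, and let $G\Subset\Omega(\Psi)$ be an open set containing $K$ and $(a,0)$, with $\omega((a,0),G)<-1/2$. Let $S$ be a compact set disjoint from $\{z=a\}$, $m\in\mathbb N$ and $\varepsilon>0$. Then there are an admissible $\Psi'$ with pole $b$, $|b|>|a|+1$, and an open set $G'\ni(b,0)$ such that
\[ G\Subset G'\Subset\Omega(\Psi'),\qquad\omega((b,0),G')<-1/2,\qquad\|\Psi'-\Psi\|_{C^m(S)}<\varepsilon. \]
\end{lemma}

\begin{proof}
{\it Step 1: adding a second line.} Let $\varphi,k,C$ be the data of $\Psi$, and put $\kappa=1/100$. Choose $l\ge C/\kappa$ coprime to $k$, and let $Q(z)=(1-z/a)^k(1-z/b)^l$. We take $|b|>|a|+1$ so large that $\varphi+\log|Q|$ is less than $v$ on $\overline G$ and is within $\varepsilon/2$ of $\Psi$ in $C^m(S)$. Put $\theta=\log|Q|-v$ and $\theta^+=\max(\theta,0)$. Then
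\[ (k+l)\log(2+|z|)\le\log^+|Q|+\mathrm{const}\le\theta^++|w|+\mathrm{const}, \]
and therefore
\[ \varphi\le\kappa(\theta^++|w|)+C\log(1+|w|)+\mathrm{const}. \]

{\it Step 2: changing $\varphi$ for large $|w|$.} For $d>0$ consider the continuous psh function
\[ g=\kappa\theta^++\kappa d\bigl(6\log^+(|w|/d)-1\bigr). \]
On $\{|w|=2d\}$ we have $g\ge\kappa\theta^++3\kappa d$. Fix $d$ so large that $g>\varphi+1$ on $\{|w|=2d\}$, and that $|w|<d$ and $g<\varphi-1$ on a neighbourhood of $S\cup\overline G$. Then
\[ \tilde\varphi=\begin{cases}\max(\varphi,g),&|w|\le2d,\\ g,&|w|\ge2d,\end{cases} \]
is continuous and psh on $\C^2$, and equals $\varphi$ near $S\cup\overline G$. Also $\tilde\varphi\le\kappa\theta^++C'\log(2+|w|)$ for some $C'>0$. Hence $\widetilde\Omega=\Omega(\tilde\varphi+\log|Q|)$ contains both $\overline G$ and the set $\{\theta+C'\log(2+|w|)<0\}$. By Lemma \ref{L5},
\[ \omega((b,0),\widetilde\Omega)=\omega((a,0),\widetilde\Omega)\le\omega((a,0),G)<-1/2. \]
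So there is an open set $G'\ni(b,0)$ with $G\Subset G'\Subset\widetilde\Omega$ and $\omega((b,0),G')<-1/2$.

{\it Step 3: removing the first line.} The subharmonic functions
\[ \lambda_D(w)=D\log\max(|1+iw/D|,1/2) \]
are $2$-Lipschitz, have logarithmic growth, and tend to $-v$ locally uniformly as $D\to\infty$. Define $g_D$ and $\tilde\varphi_D$ like $g$ and $\tilde\varphi$, with $\theta$ replaced by $\log|Q|+\lambda_D$. Since $|g_D-g|\le\kappa|\lambda_D+v|$, for large $D$ the function $\tilde\varphi_D$ is again continuous and psh and equals $\varphi$ near $S$. It tends to $\tilde\varphi$ locally uniformly as $D\to\infty$. It has logarithmic growth in $(z,w)$, and its Lipschitz constant in $w$ is at most $\max(\sup|\nabla_w\varphi|,8\kappa)<1/2$.

Let $\chi_\delta$ be a standard mollifier, and put
\[ \varphi'=\bigl(\tilde\varphi_D+k\max(\log|1-z/a|,-N)\bigr)*\chi_\delta+\delta\log(1+|z|^2+|w|^2) \]
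and $\Psi'=\varphi'+l\log|1-z/b|$. Take $N$ and $D$ large, and then $\delta$ small. Then $\Psi'$ is admissible. The inequality $\tilde\varphi+\log|Q|<v$ on the compact set $\overline{G'}$ survives the truncation at $-N$, by Dini's theorem for upper semicontinuous functions. It survives the other two changes because they are uniformly small there. Thus $G'\Subset\Omega(\Psi')$. Near $S$ the mollified function is the smooth function $\Psi$. So $\Psi'$ is within $\varepsilon/2$ of $\varphi+\log|Q|$ in $C^m(S)$ for small $\delta$.
\end{proof}

\begin{proposition}\label{P5}
There is a Model domain $\A_2\subset\C^2$ with smooth strictly pseudoconvex boundary which is not hyperconvex.
\end{proposition}

\begin{proof}
Start with $\Psi_1$, $a_1=1$ and $G_1=K$. Apply Lemma \ref{L6} repeatedly, using $m=j+1$ and the ball $S_j=\{|p|\le j-1/2\}$ at step $j$. We obtain admissible functions $\Psi_j$ with poles $a_j$, $|a_j|\ge j$, and open sets $G_1\Subset G_2\Subset\cdots$ with
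\[ G_j\Subset\Omega(\Psi_j),\qquad\omega((a_j,0),G_j)<-1/2. \]
Each $\Psi_j$ is smooth and strictly psh on $S_j$. If the numbers $\varepsilon$ decrease fast enough, then $\Psi_j$ converges with all derivatives, on every ball, to a smooth strictly psh function $\Psi$ on $\C^2$, and $|\nabla_w\Psi|\le1/2$. Since $\partial_v(\Psi-v)\le-1/2$, the set $\A_2=\Omega(\Psi)$ is a Model domain with smooth strictly pseudoconvex boundary.

On the open set $G_j$ we have $\Psi\le v$. As $\Psi-v$ is strictly decreasing in $v$, in fact $\Psi<v$ there. Thus $G_j\subset\A_2$ for all $j$, and $K\Subset\A_2$. Let $\rho$ be any negative psh function on $\A_2$. After multiplication by a positive constant, $\rho\le-1$ on $K$, and then $\rho(a_j,0)<-1/2$ for all $j$. Since $a_j\to\infty$, the set $\{\rho<-1/2\}$ is unbounded.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}
If $\A$ is not flat, then (6)--(10) hold by Propositions \ref{P2} and \ref{P3}.

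Suppose that $\A$ is flat. Then it contains an entire graph $w=\mathcal H(z)+c$, so it is not taut. Bounded psh functions are constant on this graph, which excludes (7) and (8). The map $\zeta\mapsto(1/\zeta,\mathcal H(1/\zeta)+c)$ shows that (10) fails. Finally, the volume preserving map $(z,w)\mapsto(z,w-\mathcal H(z))$ takes $\A$ onto the product of $\C$ and a plane domain. Hence $A^2(\A)=\{0\}$ and (9) fails. This proves Part I.

The domains $\A_1$ and $\A_2$ have strictly pseudoconvex boundaries, so they are not flat and satisfy (1)--(10). Part II now follows from Propositions \ref{P4} and \ref{P5}.
\end{proof}

\begin{remark}
By (7), the relative extremal function of a compact subset of $\A$ is at least $-1+c$ near infinity, for some $c>0$. The domain $\A_2$ shows that it need not tend to $0$ there. In this sense (7) is what remains of hyperconvexity for general Model domains.
\end{remark}

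\begin{remark}
On $\A_1$ the square integrable holomorphic functions are dense among all holomorphic functions, while the bounded ones are constant. In particular, conditions (1)--(10) do not imply that a Model domain is biholomorphic to a bounded domain.
\end{remark}

\begin{remark}
We have not been able to decide whether every pseudoconvex Model domain in $\C^2$ which is not flat is Bergman complete. By Part II, this cannot be deduced in general from hyperconvexity or from completeness of the Carath\'eodory metric.
\end{remark}

\end{document}
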